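\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{\bf A Short Proof that the Second Minimax Level of the Scalar Field Equation is Critical\thanks{{\em MSC2020:} Primary 35J61, 35J20, Secondary 47J10.
\newline {\em Key Words and Phrases:} Scalar field equation, second minimax level, optimal path, nodal solution}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Perera and Tintarev proved that the scalar field equation in $\R^N$ has an eigenfunction at the second minimax level $\lambda_2$ if the potential tends to its limit from below slowly enough. We give a short proof that uses neither a profile decomposition nor the uniqueness and pointwise asymptotics of the ground state at infinity. Compactness is needed only below the first level of the problem at infinity. As a result, their smallness hypothesis on the potential can be dropped.
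\end{abstract}

\section{Introduction}

This note concerns the nonlinear eigenvalue problem
\begin{equation} \label{eq}
- \Delta u + V(x)\, u = \lambda\, |u|^{p-2}\, u, \quad u \in H^1(\R^N).
\end{equation}
Throughout, $N \ge 2$ and $2 < p < 2^\ast$, with $2^\ast = 2N/(N-2)$ read as $\infty$ when $N = 2$, and
\begin{equation} \label{V}
V = V^\infty - W, \qquad V^\infty > 0, \qquad W \in L^\infty(\R^N), \qquad \lim_{|x| \to \infty} W(x) = 0,
\end{equation}
where $V^\infty$ is a constant. Integrals are over $\R^N$ unless marked otherwise, and $|\cdot|_p$ is the $L^p$-norm. Put
\[
I(u) = \int |u|^p, \quad J(u) = \int |\nabla u|^2 + V u^2, \quad J^\infty(u) = \int |\nabla u|^2 + V^\infty u^2,
\]
and $\M = \{u \in H^1(\R^N) : I(u) = 1\}$. The ground state levels of \eqref{eq} and of the problem at infinity are
\[
\lambda_1 = \inf_{\M} J, \qquad \lambda_1^\infty = \inf_{\M} J^\infty > 0.
\]
By a path we mean an odd continuous map $S^1 \to \M$. With $\Gamma_2$ denoting the set of paths, the second minimax level is
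\[
\lambda_2 = \inf_{\gamma \in \Gamma_2}\, \max_{\gamma(S^1)} J.
\]
Because $H^1(\R^N)$ is not compactly imbedded in $L^p(\R^N)$, this level need not be an eigenvalue, and it is not one when $W = 0$ (see \cite{PT}). We prove the following, where nodal means sign-changing.

\begin{theorem} \label{main}
Suppose that, in addition to \eqref{V},
\begin{equation} \label{slow}
W(x) \ge c\, e^{- a\, |x|} \quad \forall x \in \R^N
\end{equation}
with $c > 0$ and $0 < a < \sqrt{V^\infty}$. Then \eqref{eq} with $\lambda = \lambda_2$ has a solution in $\M$. If $\lambda_1 \le 0 < \lambda_2$ or $\lambda_1 < 0 \le \lambda_2$, then every such solution is nodal.
\end{theorem}

This contains the main theorem of Perera and Tintarev \cite[Theorem 1.1]{PT}. They take $a < a_0$, where $a_0 \le \sqrt{V^\infty}$ is a pointwise decay rate of the ground state. When $\lambda_1 > 0$ they also assume that
\begin{equation} \label{small}
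|W|_{p/(p-2)} < \big(2^{(p-2)/p} - 1\big)\, \lambda_1^\infty.
\end{equation}
In that case their proof rests on the Palais--Smale condition in an interval of levels above $\lambda_1^\infty$. It is derived from the profile decomposition of Benci and Cerami \cite{BC} and a nonexistence result for the problem at infinity, which in turn depends on the uniqueness theorem of Kwong \cite{Kw}. Condition \eqref{small} keeps $\lambda_2$ above the lower end of the interval, and estimates for the interaction of two ground states keep it below the upper end. Their later paper \cite{PT2} builds on these steps to get a nodal solution when $V \ge 0$ and \eqref{small} holds.

Our proof needs no compactness at or above $\lambda_1^\infty$. When $\lambda_1 > 0$, connectedness of the circle shows that every nearly optimal path contains a function whose positive and negative parts both have Rayleigh quotient below $\lambda_1^\infty$. The elementary argument that produces a ground state therefore applies to each part. The two limits span a path that realizes $\lambda_2$, and such a path contains a critical point. When $\lambda_1 \le 0$, the level $\lambda_2$ is itself below $\lambda_1^\infty$.

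Besides basic facts about Sobolev spaces and ordinary differential equations, we quote three textbook results.
\begin{itemize}
\item[(A)] The infimum $\lambda_1^\infty$ is attained at some $w_1^\infty \ge 0$ in $\M$ (Lions \cite{Li}; see \cite[Chapter 1]{Wi}).
\item[(B)] If $u_k$ is bounded in $L^p(\R^N)$ and $u_k \to u$ a.e., then $I(u_k) - I(u_k - u) \to I(u)$ (Brezis and Lieb \cite{BL}).
\item[(C)] If $u \in H^1(\R^N) \setminus \{0\}$, $u \ge 0$, and $- \Delta u + K u \ge 0$ weakly for a constant $K \ge 0$, then $u$ has a positive essential infimum on every ball (the strong maximum principle, \cite[Theorem 8.19]{GT}). This is used only for nodality.
\end{itemize}

Most of the individual devices below are known. The paths spanned by two functions, the threshold $\lambda^\#$, the pairing of a ground state with a distant translate of $w_1^\infty$, and Lemma \ref{nodal} come from \cite{PT}. Lemma \ref{limit} is the classical compactness argument of Brezis, Lieb, and Nirenberg \cite{BL,BN}, and Lemma \ref{flow} is the usual deformation argument. Treating $u^+$ and $u^-$ separately is the idea behind the nodal Nehari method of Cerami et al.\ \cite{CSS} and Castro et al.\ \cite{CCN}; for nodal solutions in $\R^N$ see Zhu \cite{Zh} and Furtado et al.\ \cite{FMM}. Closest in technique is the recent work of Yang et al.\ \cite{YYT} on least energy nodal solutions with a Hardy potential, which also combines the estimate of Agmon \cite{Ag}, disjoint cutoffs, and separate limits of the two parts. What we add is the observation that, through Lemma \ref{split}, these tools apply directly to the class $\Gamma_2$ and replace the Palais--Smale analysis of \cite{PT}.

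\section{Preliminaries}

Condition \eqref{slow} is not assumed in this section. We give $H^1(\R^N)$ the Hilbert norm $\norm{u} = J^\infty(u)^{1/2}$, write $t^\pm = \max \{\pm t,0\}$, and set
\[
q = \frac{p}{p-2}, \qquad \widehat{u} = \frac{u}{|u|_p}, \qquad R(u) = J(\widehat{u}) = \frac{J(u)}{|u|_p^2} \quad (u \ne 0).
\]
Thus $1/q + 2/p = 1$. The quotient $R$ is even, homogeneous of degree zero, and of class $C^2$ because $p > 2$. For $u \in \M$,
\begin{equation} \label{der}
\tfrac12\, R'(u)\, v = \int \nabla u \cdot \nabla v + V u\, v - J(u)\, |u|^{p-2}\, u\, v,
\end{equation}
so $\nabla R(u) = 0$ exactly when $u$ solves \eqref{eq} with $\lambda = J(u)$. Using $W \le V^\infty/2$ outside a ball and the H\"older inequality inside it, we find a constant $K$ with
\begin{equation} \label{coer}
\norm{u}^2 \le 2\, J(u) + K\, |u|_p^2 \quad \forall u \in H^1(\R^N).
\end{equation}
In particular, $- \infty < \lambda_1 \le \lambda_2$.

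The next lemma is all the compactness that we need.

\begin{lemma} \label{limit}
Let $u_k \in \M$ and $J(u_k) \to \lambda < \lambda_1^\infty$. Then a subsequence converges a.e.\ to some $u \in H^1(\R^N) \setminus \{0\}$ with $R(u) \le \lambda$. If also $\nabla R(u_k) \to 0$, then $u$ lies in $\M$ and solves \eqref{eq}.
\end{lemma}

\begin{proof}
By \eqref{coer}, a subsequence converges weakly in $H^1(\R^N)$ and a.e.\ to some $u$, and $t := I(u) \in [0,1]$. We have $\int W (u_k - u)^2 \to 0$ by \eqref{V} and the Rellich theorem, so $J(u_k) = J(u) + \norm{u_k - u}^2 + o(1)$. Since $I(u_k - u) \to 1 - t$ by (B),
\begin{equation} \label{loss}
\lambda - J(u) \ge \lambda_1^\infty\, (1 - t)^{2/p} \ge \lambda_1^\infty\, (1 - t).
\end{equation}
This rules out $u = 0$. It also gives $\lambda - J(u) \ge \lambda_1^\infty\, (1 - t^{2/p}) \ge \lambda\, (1 - t^{2/p})$, that is, $R(u) \le \lambda$.

If $\nabla R(u_k) \to 0$, then passing to the limit in \eqref{der} with $v \in C_0^\infty(\R^N)$ shows that $u$ solves \eqref{eq}. Hence $J(u) = \lambda t$, and \eqref{loss} forces $t = 1$.
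\end{proof}

\begin{lemma} \label{flow}
If $\gamma \in \Gamma_2$ and $\max_{\gamma(S^1)} J = \lambda_2 + \varepsilon$, where $\varepsilon \ge 0$, then some $u \in \M$ satisfies
\[
\lambda_2 \le J(u) \le \lambda_2 + \varepsilon, \qquad \norm{\nabla R(u)}^2 \le \varepsilon/\lambda_1^\infty.
\]
\end{lemma}

\begin{proof}
For $z \in S^1$, let $v = v(t,z)$ solve $\dot v = - \nabla R(v)$ with $v(0,z) = \gamma(z)/\norm{\gamma(z)}$. Along this flow $R$ does not increase, and $\norm{v} = 1$ because $R'(v)\, v = 0$. By \eqref{coer}, $|v|_p$ stays away from zero, so $\nabla R(v)$ stays bounded and $v$ exists for all $t \ge 0$. The map $v(1,\cdot)$ is odd and continuous, so its normalization is a path, and $R(v(1,z)) \ge \lambda_2$ for some $z$. For this $z$ we have $\lambda_2 \le R(v) \le \lambda_2 + \varepsilon$ on $[0,1]$ and
\[
\int_0^1 \norm{\nabla R(v)}^2 dt = R(v(0,z)) - R(v(1,z)) \le \varepsilon.
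\]
Take $u = \widehat{v}$ at a time when the integrand is at most $\varepsilon$, and note that $\nabla R(u) = |v|_p\, \nabla R(v)$ and $|v|_p^2 \le 1/\lambda_1^\infty$.
\end{proof}

The next two lemmas lead from a pair of disjoint functions to a path and back.

\begin{lemma} \label{pair}
Let $f, g \in H^1(\R^N) \setminus \{0\}$ with $fg = 0$ a.e. Then the path $\gamma_{fg}(s,t) = \widehat{sf + tg}$, $(s,t) \in S^1$, satisfies
\[
\max_{\gamma_{fg}(S^1)} J \le \big((R(f)^+)^q + (R(g)^+)^q\big)^{1/q}.
\]
\end{lemma}

\begin{proof}
The gradient of an $H^1$-function vanishes a.e.\ on its zero set, so $\nabla f \cdot \nabla g = 0$ a.e. Hence, if $u = \alpha f + \beta g \in \M$, then
\[
J(u) = R(f)\, |\alpha f|_p^2 + R(g)\, |\beta g|_p^2, \qquad |\alpha f|_p^p + |\beta g|_p^p = 1.
\]
Now apply the H\"older inequality in $\R^2$ with exponents $q$ and $p/2$.
\end{proof}

\begin{lemma} \label{split}
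Let $\lambda_1 > 0$, $\gamma \in \Gamma_2$, and $\lambda = \max_{\gamma(S^1)} J$. Then $\gamma(S^1)$ contains a nodal function $u$ with
\[
R(u^+)^q + R(u^-)^q \le \lambda^q.
\]
\end{lemma}

\begin{proof}
Let $A = \{u \in \gamma(S^1) : u^+ \ne 0,\ J(u^+) \le \lambda\, I(u^+)\}$. For $u \in A$,
\begin{equation} \label{part}
0 < \lambda_1^q \le R(u^+)^q \le \lambda^q\, I(u^+).
\end{equation}
Thus $u^+$ stays away from zero on $A$, and $A$ is closed since $u \mapsto u^+$ is continuous on $H^1(\R^N)$. Every $u \in \gamma(S^1)$ satisfies
\[
J(u^+) + J(u^-) = J(u) \le \lambda = \lambda\, I(u^+) + \lambda\, I(u^-),
\]
so $u \in A$ or $-u \in A$. The closed sets $A$ and $-A$ therefore cover the connected set $\gamma(S^1)$, and they must have a common point $u$. Adding the upper bounds in \eqref{part} for $u$ and $-u$ finishes the proof.
\end{proof}

These lemmas give an existence criterion in terms of the threshold
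\[
\lambda^\# = \big((\lambda_1^+)^q + (\lambda_1^\infty)^q\big)^{1/q}.
\]

\begin{proposition} \label{exist}
If $\lambda_2 < \lambda^\#$, then \eqref{eq} with $\lambda = \lambda_2$ has a solution in $\M$.
\end{proposition}

\begin{proof}
Choose paths $\gamma_k$ with $\max_{\gamma_k(S^1)} J \to \lambda_2$. If $\lambda_1 \le 0$, then $\lambda_2 < \lambda_1^\infty$. Lemma \ref{flow} gives $u_k \in \M$ with $J(u_k) \to \lambda_2$ and $\nabla R(u_k) \to 0$, and Lemma \ref{limit} gives the solution.

If $\lambda_1 > 0$, take $u_k \in \gamma_k(S^1)$ from Lemma \ref{split}. Along a subsequence, $R(u_k^\pm) \to \mu_\pm \ge \lambda_1$ with
\[
\mu_+^q + \mu_-^q \le \lambda_2^q < \lambda_1^q + (\lambda_1^\infty)^q,
\]
so both $\mu_+$ and $\mu_-$ are less than $\lambda_1^\infty$. By Lemma \ref{limit}, along a further subsequence $\widehat{u_k^+}$ and $\widehat{u_k^-}$ converge a.e.\ to nonzero functions $f$ and $g$ with $R(f) \le \mu_+$ and $R(g) \le \mu_-$. Then $fg = 0$ a.e., and $J \le \lambda_2$ on the path $\gamma_{fg}$ by Lemma \ref{pair}. Lemma \ref{flow} with $\varepsilon = 0$ gives the solution.
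\end{proof}

If $\lambda_1 < \lambda_1^\infty$, then Lemma \ref{limit}, applied to a minimizing sequence, gives a minimizer $u$ of $R$. Normalizing $|u|$, we obtain a ground state $w_1 \ge 0$ in $\M$, which solves \eqref{eq} with $\lambda = \lambda_1$.

\begin{lemma} \label{nodal}
If $\lambda_1 \le 0 \le \lambda$ and $\lambda \ne \lambda_1$, then all solutions of \eqref{eq} in $\M$ are nodal.
\end{lemma}

\begin{proof}
Otherwise there is a solution $u \ge 0$ in $\M$, and $u > 0$ a.e.\ by (C) with $K = |V|_\infty$. Testing the equations for $w_1$ and $u$ against each other gives
\[
\lambda_1 \int w_1^{p-1}\, u = \lambda \int u^{p-1}\, w_1.
\]
Both integrals are positive, so $\lambda_1 = \lambda = 0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

In view of Proposition \ref{exist} and Lemma \ref{nodal}, only the following strict inequality remains to be shown.

\begin{proposition} \label{strict}
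Under the hypotheses of Theorem \ref{main}, $\lambda_2 < \lambda^\#$.
\end{proposition}

We will restrict $w_1$ and a translate of $w_1^\infty$ to two tangent balls of radius $r$, so that they do not interact. The cost of doing so is estimated next, using only \eqref{V}. Let $\eta_r(x) = \min \{1,(r - |x|)^+\}$.

\begin{lemma} \label{cut}
If $\lambda_1$ is attained at $w \ge 0$ in $\M$ and $0 < b < \sqrt{V^\infty}$, then
\[
R(\eta_r w) \le \lambda_1^+ + O(e^{-2br}) \quad \text{as } r \to \infty.
\]
\end{lemma}

\begin{proof}
For a bounded Lipschitz function $\varphi$, testing the equation for $w$ with $\varphi^2 w$ gives
\begin{equation} \label{id}
J(\varphi w) = \lambda_1 \int w^{p-2}\, (\varphi w)^2 + \int |\nabla \varphi|^2\, w^2.
\end{equation}
First let $\varphi = \min \{e^{b |x|},n\}$ with $n \ge 1$, and put $\kappa = 1 - b^2/V^\infty > 0$. Since $|\nabla \varphi| \le b\, \varphi$, \eqref{id} implies
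\[
\kappa \norm{\varphi w}^2 \le \int \big(W + \lambda_1\, w^{p-2}\big)\, (\varphi w)^2.
\]
Here $W$ vanishes at infinity and $w^{p-2} \in L^q(\R^N)$. So by the H\"older and Sobolev inequalities there is a radius $\rho$, independent of $n$, such that the integral over $|x| > \rho$ is at most $(\kappa/2) \norm{\varphi w}^2$. The integral over $|x| \le \rho$ is bounded independently of $n$, since $\varphi \le e^{b \rho}$ there. Letting $n \to \infty$, we get $e^{b |x|}\, w \in L^2(\R^N)$.

Now let $\varphi = \eta_r$ in \eqref{id}. By the H\"older inequality and the decay just proved,
\[
J(\eta_r w) \le \lambda_1^+\, |\eta_r w|_p^2 + \int_{|x| > r - 1} w^2 = \lambda_1^+\, |\eta_r w|_p^2 + O(e^{-2br}).
\]
Divide by $|\eta_r w|_p^2$, which tends to $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{strict}]
Since $W > 0$, we have $\lambda_1 \le J(w_1^\infty) < \lambda_1^\infty$, so the ground state $w_1$ exists. Fix $b$ with $a < b < \sqrt{V^\infty}$, and for large $r$ set
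\[
f = \eta_r\, w_1, \qquad g = (\eta_r\, w_1^\infty)(\cdot - y), \qquad |y| = 2r.
\]
Then $fg = 0$ and $|g|_p \le 1$. Lemma \ref{cut}, applied to the potentials $V$ and $V^\infty$, gives
\[
R(f) \le \lambda_1^+ + O(e^{-2br}), \qquad J^\infty(\widehat{g}) \le \lambda_1^\infty + O(e^{-2br}).
\]
By \eqref{slow},
\[
J^\infty(\widehat{g}) - R(g) \ge \int W g^2 \ge c\, e^{-2ar} \int e^{- a |x|}\, (\eta_r\, w_1^\infty)^2,
\]
and the last integral has a positive limit as $r \to \infty$. As $a < b$, there is a $\delta > 0$ such that $R(g) \le \lambda_1^\infty - \delta\, e^{-2ar}$ for all large $r$. Since $q > 1$, it follows that
\[
(R(f)^+)^q + (R(g)^+)^q \le (\lambda^\#)^q + O(e^{-2br}) - \delta\, (\lambda_1^\infty)^{q-1}\, e^{-2ar} < (\lambda^\#)^q
\]
for large $r$. Lemma \ref{pair} now gives $\lambda_2 < \lambda^\#$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
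The solution found for $\lambda_1 > 0$ is nodal as well. Indeed, when $\varepsilon = 0$ the trajectory selected in Lemma \ref{flow} is stationary, so the solution has the form $u = \alpha f + \beta g$ with $f, g \ge 0$ as in the proof of Proposition \ref{exist}. If $u$ is not nodal, we may assume that $u \ge 0$. Take a ball $B$ on which neither $f$ nor $g$ vanishes identically. By (C), $u \ge m$ a.e.\ in $B$ for some $m > 0$. At almost every point $\alpha f$ equals $0$ or $u$, so $\min \{\alpha f,m\} \in H^1(B)$ takes only the values $0$ and $m$, each on a set of positive measure. This is impossible, because its gradient vanishes a.e. Since $V \ge 0$ implies $\lambda_1 > 0$ (see \cite[Lemma 2.1]{PT2}), we also recover \cite[Theorem 1.1]{PT2}, again without \eqref{small}.
\end{remark}

We end with two questions from \cite{PT} that this argument does not settle. For $\lambda_1 > 0$ it produces one nodal solution at the level $\lambda_2$, but does not decide when all solutions at that level are nodal. It also gives no counterpart of Proposition \ref{exist} for the higher minimax levels, since Lemma \ref{split} yields only two disjoint functions.

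\end{document}
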